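# An Asymptotically Exact Bound on the Decoding Error Probability below the Critical Rate for Binary-Input Symmetric Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the minimal decoding error probability of block codes, up to an exponentially small relative error, on an interval of rates for every nontrivial memoryless binary-input output-symmetric channel. The interval ends at the critical rate and is never empty. It contains all smaller rates that exceed the second linear programming bound at relative distance $Z/(1+Z)$, where $Z$ is the Bhattacharyya parameter. On this interval, every code of length $N$ has an error probability of at least $1-e^{-cN}$ times the union bound of the fully random ensemble. Sphere-packing bounds are exponentially smaller at these rates, and the earlier tight results concern only the exponent. The derivation first shows that the union bound is asymptotically exact for good codes at every rate below the critical rate. It then converts a linear programming bound on the size of a code into a lower bound on the union bound, with no loss in the constant.

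## I. Introduction

The classical description of the best possible error probability of a block code consists of the random-coding bound of Gallager [11] and the sphere-packing bound of Shannon, Gallager and Berlekamp [16]. Their exponents agree between the critical rate $R_c$ and capacity, and they separate below $R_c$.

Interest in codes of moderate length has directed attention to the sub-exponential factors. Valembois and Fossorier [17] tightened these factors in the sphere-packing bound. Wiechman and Sason [18] obtained the improved sphere-packing (ISP) bound for symmetric channels, and Altuğ and Wagner [2] found the correct polynomial order above $R_c$.

Below $R_c$, bounds of this type do not reach the random-coding exponent. For the binary symmetric channel (BSC), Barg and McGregor [5] and Burnashev [7], [8] proved that this exponent remains correct on an interval below $R_c$. Their results leave a factor $e^{o(N)}$ undetermined.

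In this work we determine that factor, for all memoryless binary-input output-symmetric (MBIOS) channels. Let $P_e^*(N,M)$ be the least error probability of a code with $M$ words of length $N$, and let $P_2(d)$ be the error probability of two words at Hamming distance $d$. We prove that

$$P_e^*(N,M)=\bigl(1-O(e^{-cN})\bigr)\,(M-1)\,2^{-N}\sum_{d=0}^N\binom Nd P_2(d) \tag{1}$$

at every rate in an interval $(R_{\rm LP},R_c)$. The lower endpoint is at most the second McEliece–Rodemich–Rumsey–Welch (MRRW) bound at relative distance $Z/(1+Z)$. For the BSC, (1) therefore covers the interior of the whole range in [8].

Section II reviews the known bounds. Section III shows that the union bound is asymptotically exact for good codes below $R_c$. Section IV bounds the union bound from below and establishes (1) as Theorem 4.1. Section V gives examples and describes the limits of the result, and Section VI summarizes. Two calculations are deferred to the appendices.

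## II. The Sphere-Packing Bound and Its Improvements

### A. Classical Bounds

We consider an MBIOS channel with inputs $\pm1$, an arbitrary output alphabet, and transition densities $w_+,w_-$. Its Bhattacharyya parameter $Z=\int\sqrt{w_+w_-}$ is assumed to lie in $(0,1)$, which excludes only noiseless and useless channels. Rates are in nats. With $E_0$ denoting Gallager's function, put

$$R_0=E_0(1)=\ln\frac2{1+Z},\qquad R_c=E_0'(1),\qquad E_c=R_0-R_c .$$

A code $\mathcal C$ is a list of $M$ equiprobable words, and $P_e(\mathcal C)$ is its average error probability under maximum-likelihood decoding. The union bound states that

$$P_e(\mathcal C)\le P_{\rm ub}(\mathcal C)\triangleq\frac1M\sum_{m\ne m'}P_2(d_{mm'}), \tag{2}$$

where $d_{mm'}$ is the distance between words $m$ and $m'$, and $P_2(0)=\frac12$. Averaging over independent uniform codewords gives

$$P_e^*(N,M)\le P_{\rm RU}(N,M)\triangleq(M-1)\,2^{-N}\sum_{d=0}^N\binom NdP_2(d). \tag{3}$$

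At rate $R$, this bound has exponent $R_0-R$. Below $R_c$ it describes the average random code accurately [12], [13], but this does not exclude better codes.

In the converse direction, at a fixed positive rate $R$ below capacity the ISP bound [18, Theorem 3.1] has the form

$$P_e^*\ge \exp\bigl(-NE_{\rm sp}(R)-O(\sqrt N)\bigr),\qquad E_{\rm sp}(R)=\sup_{\rho\ge0}\bigl(E_0(\rho)-\rho R\bigr). \tag{4}$$

For $R<R_c$ we have $E_{\rm sp}(R)>R_0-R$, so (3) and (4) differ by an exponential factor.

### B. Improvements below the Critical Rate

The improvements for the BSC combine two steps. Litsyn [14] used linear programming to show that every code has many pairs at some small distance. The works [3], [5], [7], [8], [14] then control the overlaps of the pairwise error events. We follow the same division, but both steps must now be accurate up to a factor $1-e^{-cN}$.

We use the following facts from Delsarte's method [10]. A function $f$ on $\mathbb F_2^N$ is *positive definite* if its Fourier coefficients are non-negative. This property is preserved by sums, products, restriction to a subcube, and summation over some of the coordinates. It holds for $z^{|x|}$ when $-1\le z\le1$, where $|x|$ is the Hamming weight. If $f$ is positive definite with mean $\bar f$, then any $M$ words satisfy

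$$\sum_{m,m'}f(x_m+x_{m'})\ge M^2\bar f. \tag{5}$$

Applying (5) to a minorant of a pair potential is the method of Yudin [19]; see also [9].

Throughout, $c$ and $C$ are positive constants that may change from line to line. Statements hold for all sufficiently large $N$. Neither the constants nor the threshold on $N$ depend on the code.

## III. Exactness of the Union Bound below the Critical Rate

### A. A Representation of MBIOS Channels

Replace the channel output by the sufficient statistic $y=(\sqrt{w_+}-\sqrt{w_-})/(\sqrt{w_+}+\sqrt{w_-})$. Let $q$ be its law under the probability density $(\sqrt{w_+}+\sqrt{w_-})^2/(2+2Z)$. Then $q$ is a symmetric distribution on $[-1,1]$, and the channel becomes

$$W(dy|x)=\frac{(1+xy)^2}{1+v}\,q(dy),\qquad v\triangleq\int y^2\,dq=\frac{1-Z}{1+Z}.$$

Let $\Theta(y)=\frac12[(1+y)\ln(1+y)+(1-y)\ln(1-y)]$. Differentiating $E_0$ gives

$$R_0=\ln(1+v),\qquad R_c=\int\Theta\,dq. \tag{6}$$

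Write $\mathbb E$ for expectation under $q^N$. For the codeword $x_m$, put $A_m(\mathbf y)=\prod_i(1+x_{mi}y_i)$. Its output law is $W_m=e^{-NR_0}A_m^2\,q^N$. Let $A_{(1)}\ge A_{(2)}\ge\cdots$ be the ordered values of the $A_m$, padded with zeros. Then

$$\begin{aligned}T(\mathcal C)&\triangleq MP_e(\mathcal C)=e^{-NR_0}\,\mathbb E\sum_{j\ge2}A_{(j)}^2,\\ U(\mathcal C)&\triangleq MP_{\rm ub}(\mathcal C)=e^{-NR_0}\,\mathbb E\sum_{j\ge2}(j-1)A_{(j)}^2 .\end{aligned} \tag{7}$$

*Lemma 3.1:* For $0\le d\le N$ we have $2P_2(d)=Z^dg_d$, where $e^{-C\sqrt N}\le g_d\le1$ and the function $x\mapsto g_{|x|}$ is positive definite.

*Proof:* For two words at distance $d$,

$$\mathbb EA_mA_{m'}=e^{NR_0}Z^d,\qquad \min(A_m,A_{m'})^2=A_mA_{m'}e^{-|\ln(A_m/A_{m'})|}.$$

Hence $g_d=E\,e^{-|L_1+\dots+L_d|}$, where the $L_i$ are independent copies of $L=\ln\frac{1+y}{1-y}$ under the law $(1-y^2)q(dy)/(1-v)$. This variable is symmetric and $E\,e^{|L|}<\infty$. Jensen's inequality gives $g_d\ge e^{-\sqrt{dEL^2}}$. Positive definiteness follows from

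$$g_d=\int_{\mathbb R}(E\cos\omega L)^d\,\frac{d\omega}{\pi(1+\omega^2)}. \qquad ∎$$

For $b\in[-1,1]$, define a probability distribution and a function of $(x,y)$ by

$$\pi_b(x,dy)=\frac{(1+bx)(1+xy)(1+by)}{2(1+b^2v)}\,q(dy),\qquad \ell_b(x,y)=\ln\frac{(1+v)(1+by)}{(1+bxv)(1+xy)}.$$

Under $\pi_b$, the conditional law of $y$ given $x$ has density $e^{\ell_b}$ with respect to $W(\cdot|x)$. The critical rate enters the derivation through the next lemma.

*Lemma 3.2:* We have $E_c>0$. For all $b\in[-1,1]$ and $0\le\lambda\le\frac12$,

$$\ln E_{\pi_b}e^{\lambda\ell_b}\le\lambda E_c+C\lambda^2 .$$

*Proof:* See Appendix A. ∎

### B. Derivation for Codes with a Small Maximal Error Probability

Fix $\varepsilon>0$ and $0<\tau\le e^{-N(E_c+\varepsilon)}$. Consider a code with $M\ge2$ words whose maximal error probability, with ties counted as errors, is at most $\tau$:

$$W_m\Bigl\{A_m\le\max_{m'\ne m}A_{m'}\Bigr\}\le\tau\quad\text{for all }m. \tag{8}$$

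Put $\Lambda=M\tau e^{NR_0}$. Then

$$\mathbb EA_{(1)}^2\le\Lambda/\tau,\qquad \mathbb EA_{(2)}^2\le\Lambda. \tag{9}$$

Also $P_2(d_{mm'})\le\tau$ for every pair. By Lemma 3.1, $\ln(1/\tau)=O(N)$, and all distances are at least $NE_c/\ln(1/Z)$.

By (7), the union bound overcounts only through the terms with $j\ge3$. We treat large $j$ first, and then $j=3$.

*1) Long lists of competing codewords:* Let $0<s\le\frac14$, and let $n_t(\mathbf y)$ be the number of $m$ with $A_m(\mathbf y)>t$. Put $\varphi(0)=0$, $\varphi(1)=\sqrt\tau$, and $\varphi(n)=n^s$ for $n\ge2$. Define

$$F(\mathbf y)=\int_0^\infty n_t\,\varphi(n_t)\,dt .$$

Since $n_t\ge j$ for $t<A_{(j)}$,

$$A_{(j)}\le F\,j^{-1-s}\qquad(j\ge2). \tag{10}$$

*Proposition 3.1:* For some $s$ depending only on the channel and on $\varepsilon$, we have $\mathbb EF^2\le N^{12}\Lambda$.

*Proof:* Suppose that $\mathbb EF^2>N^{12}\Lambda$. Define a probability distribution on triples $(m,t,\mathbf y)$ with $t>0$ by

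$$\mu=\frac{F(\mathbf y)\,\varphi(n_t)\,\mathbf 1\{t<A_m\}}{\mathbb EF^2}\;dt\;q^N(d\mathbf y).$$

Given $(t,\mathbf y)$, the index $m$ is uniform on a list of $n_t$ codewords. We bound the conditional divergence

$$\Delta=\sum_m\mu(m)\,D\bigl(\mu(d\mathbf y|m)\,\big\|\,W_m\bigr)$$

from both sides.

*Lower bound.* The part of $F$ coming from levels with $n_t\le N^2$ is at most $\sqrt\tau A_{(1)}+N^4A_{(2)}$. By (9), its $L^2$ norm is at most $2N^4\sqrt\Lambda$. The Cauchy–Schwarz inequality gives

$$\mu\{n_t\le N^2\}\le2N^{-2}. \tag{11}$$

Thus $m$ is the unique most likely codeword with $\mu$-probability at most $3N^{-2}$. By (8) and data processing,

$$\Delta\ge(1-3N^{-2})\ln(1/\tau)-\ln2\ge N\bigl(E_c+\varepsilon-o(1)\bigr). \tag{12}$$

*Upper bound.* Fix a coordinate $i$. Let $n_t^x$ count the members of the list whose $i$-th symbol is $x$, and write $n_t^\circ=n_t^{x_{mi}}$. A change of variable in $t$ shows that

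$$\int n_t^x\varphi(n_t^x)\,dt=(1+xy_i)F^x,$$

where $F^x$ depends only on the other coordinates $\mathbf y_{-i}$. Put

$$F^\circ=\sum_x(1+xy_i)F^x=(F^++F^-)(1+by_i),\qquad b=\frac{F^+-F^-}{F^++F^-}.$$

Since $\varphi$ is increasing, $F^\circ\le F$. Let $\mu^\circ$ be the probability distribution proportional to $F^\circ\varphi(n_t^\circ)\mathbf 1\{t<A_m\}\,dt\,q^N(d\mathbf y)$. Its normalizing constant is $\mathbb E(F^\circ)^2\le\mathbb EF^2$.

Let $X=\ln(\varphi(n_t)/\varphi(n_t^\circ))$. Then

$$X\le s\ln\frac{n_t}{n_t^\circ}+\frac12\ln\frac1\tau\cdot\mathbf 1\{n_t^\circ=1\}.$$

Given $(t,\mathbf y)$, the mean of $\ln(n_t/n_t^\circ)$ is a binary entropy, and $n_t^\circ=1$ has probability at most $2/n_t$. With (11), this gives $E_\mu X\le s\ln2+O(1/N)$. Moreover, $F^\circ/F=E_\mu[e^{-X}|\mathbf y]$, so $\ln(F/F^\circ)\le E_\mu[X|\mathbf y]$. Therefore

$$D(\mu\|\mu^\circ)\le E_\mu\ln\frac F{F^\circ}+E_\mu X\le2s. \tag{13}$$

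After integrating out $t$, the $\mu^\circ$-weight of $(m,\mathbf y)$ is proportional to $F^\circ(1+x_{mi}y_i)\,a_m(\mathbf y_{-i})$, where $\sum_{m:x_{mi}=x}a_m=F^x$. Two facts about $\mu^\circ$ follow:

- Given $\mathbf y_{-i}$, the pair $(x_{mi},y_i)$ has law $\pi_b$.
- Given $(m,\mathbf y_{-i})$, the output $y_i$ has law $\pi_b(dy|x_{mi})$.

The first fact, (13), Lemma 3.2 and the Donsker–Varadhan inequality with $\lambda=\sqrt s$ give

$$E_\mu\,\ell_b(x_{mi},y_i)\le\frac{2s+\lambda E_c+C\lambda^2}{\lambda}\le E_c+C\sqrt s .$$

The second fact, (13) and the chain rule then give

$$E_\mu D\bigl(\mu(dy_i|m,\mathbf y_{-i})\,\big\|\,W(\cdot|x_{mi})\bigr)\le2s+E_\mu\,\ell_b\le E_c+C\sqrt s .$$

The divergence from a product measure is at most the sum of the divergences of each coordinate given all the others. This is Han's inequality, or sub-additivity of entropy [6, Chapter 4]. Applying it for each $m$ yields $\Delta\le N(E_c+C\sqrt s)$, with $C$ depending only on the channel. For small $s$, this contradicts (12). ∎

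From now on $s$ is fixed. By Lemma 3.1, (7), (10) and Proposition 3.1,

$$B\triangleq\sum_{\{m,m'\}}\mathbb EA_mA_{m'}\le e^{C\sqrt N}\,\mathbb EF^2\sum_{j\ge2}j^{-1-2s}\le e^{o(N)}\Lambda. \tag{14}$$

*2) Three competing codewords:* We compare $\mathbf y$ with a slightly perturbed output $\mathbf u$. Proposition 3.1 limits the number of codewords that are likely at $\mathbf u$, and Hölder's inequality makes each triple of them negligible.

*Proposition 3.2:* We have $\mathbb EA_{(3)}^2\le e^{-cN}\Lambda$.

*Proof:* Since $v<1$, there is a symmetric closed interval $I\subset(-1,1)$ with $q(I)>0$. Let $\nu=q(\cdot|I)$. Form $\mathbf u$ from $\mathbf y$ by replacing each coordinate, independently and with a small probability $\theta$, by a sample from $\nu$. Expectations now include this randomness.

Given $\mathbf u$, the coordinates of $\mathbf y$ are independent. If $u_i\notin I$, then $y_i=u_i$. If $u_i\in I$, then $y_i$ is a fresh sample from $q$ with a probability $\theta'\in[\theta,\theta/q(I)]$, and equals $u_i$ otherwise.

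Let $\alpha,\eta>0$ and an integer $K\ge2$ be chosen below. Call a pair $\{m,m'\}$ *bad* at $\mathbf u$ in any of these cases:

- (a) Fewer than $\alpha N$ coordinates have both $x_{mi}\ne x_{m'i}$ and $u_i\in I$.
- (b) One of $A_m(\mathbf u),A_{m'}(\mathbf u)$ exceeds $e^{\eta N}$ times the other.
- (c) Case (b) fails, and $m$ or $m'$ has rank greater than $K$ in the ordering of the values $A_\cdot(\mathbf u)$, with ties broken by index.

Call a triple *good* if it contains no bad pair. By considering the three most likely codewords at $\mathbf y$, we get

$$A_{(3)}^2(\mathbf y)\le\sum_{\text{bad pairs}}(A_mA_{m'})(\mathbf y)+\sum_{\text{good triples}}(A_mA_{m'}A_{m''})^{2/3}(\mathbf y). \tag{15}$$

*Good triples.* In each coordinate, Hölder's inequality bounds the conditional mean of the triple term by the geometric mean of the conditional means of the three pair terms. We claim an additional factor $e^{-\gamma\theta}$, with $\gamma>0$ independent of small $\theta$, when $u_i\in I$ and the three symbols are not all equal.

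Let $x$ be the majority symbol, and put $h_1=(1+xy)^2$, $h_2=1-y^2$ and $h_0=h_1^{1/3}h_2^{2/3}$. The ratios $\rho_j=\int h_j\,dq\,/\,h_j(u_i)$ lie in a fixed compact subset of $(0,\infty)$. Because $q$ is symmetric and $v>0$, the functions $h_1$ and $h_2$ are not proportional $q$-almost everywhere. Hence $\rho_0=(1-\gamma_0)\rho_1^{1/3}\rho_2^{2/3}$ for a constant $\gamma_0>0$. The logarithm of the ratio between the two sides of Hölder's inequality is

$$\theta'\bigl(\rho_0-\tfrac13\rho_1-\tfrac23\rho_2\bigr)+O(\theta^2)\le-\gamma\theta,$$

which proves the claim.

A good triple has at least $\alpha N$ such coordinates. All its members have rank at most $K$, so each pair lies in at most $K$ good triples. Bounding the geometric mean by the arithmetic mean, the second sum in (15) has expectation at most

$$Ke^{-\gamma\alpha\theta N}B. \tag{16}$$

*Bad pairs.* For a fixed pair, let $G=\prod_iG_i$ be the probability distribution proportional to $A_mA_{m'}q^N$, and let $G'=\prod_i((1-\theta)G_i+\theta\nu)$. The pair contributes $G'(\text{bad})\,\mathbb EA_mA_{m'}$ to the expectation of (15).

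The two words differ in linearly many coordinates, and each $G_i(I)$ is bounded away from zero. For a suitable $\alpha$, independent of $\theta$, case (a) therefore has exponentially small $G'$-probability. Under $G'$, the variable $\ln(A_m/A_{m'})$ is a sum of at most $N$ i.i.d. symmetric terms with an exponential moment. So case (b) also has exponentially small probability, for every fixed $\eta>0$.

For case (c), the density $d\nu/dG_i$ is uniformly bounded, so $\int(dG'/dG)^2dG\le e^{C\theta^2N}$. Thus $G'(\mathrm c)\le e^{C\theta^2N}\sqrt{G(\mathrm c)}$. By the Cauchy–Schwarz inequality, case (c) contributes at most $e^{C\theta^2N}\sqrt{BB'}$ in total, where

$$B'=\mathbb E\sum_{\{m,m'\}}(A_mA_{m'})(\mathbf y)\,\mathbf 1\{\text{case (c) holds at }\mathbf y\}.$$

Such a pair has ranks $j<l$ with $l>K$. By (10), $A_{(j)}A_{(l)}\le e^{\eta N}F^2(jl)^{-1-s}$. For $j=1$ this uses $A_{(1)}\le e^{\eta N}A_{(l)}\le e^{\eta N}F$. Hence

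$$B'\le Ce^{\eta N}K^{-s}N^{12}\Lambda .$$

Choose $K=\lceil e^{\gamma\alpha\theta N/2}\rceil$ and $\eta=s\gamma\alpha\theta/4$. By (14), case (c) contributes at most

$$\exp\bigl(N(C\theta^2-s\gamma\alpha\theta/8+o(1))\bigr)\Lambda .$$

Fix $\theta$ so small that this exponent is negative. By (14), the contributions of (a), (b) and (16) are also exponentially small multiples of $\Lambda$. ∎

For any integer $J\ge2$, (7) and (10) give

$$e^{NR_0}\bigl(U(\mathcal C)-T(\mathcal C)\bigr)\le J^2\,\mathbb EA_{(3)}^2+\mathbb EF^2\sum_{j>J}j^{-1-2s}.$$

Take $J=\lceil e^{cN/4}\rceil$, with $c$ from Proposition 3.2. Both terms are then exponentially small multiples of $\Lambda$, and we obtain the following result.

*Theorem 3.1 (Exactness of the Union Bound):* For every MBIOS channel with $0<Z<1$ and every $\varepsilon>0$, there are $c>0$ and $N_0$ with the following property. If a code of length $N\ge N_0$ satisfies (8) with $\tau\le e^{-N(E_c+\varepsilon)}$, then

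$$0\le P_{\rm ub}(\mathcal C)-P_e(\mathcal C)\le e^{-cN}\tau .$$

### C. Extension to the Average Error Probability

Discarding half of the codewords would lose a constant factor. The next lemma instead accounts for every discarded word.

*Lemma 3.3:* For every code $\mathcal C$ with $M$ words and every $\tau>0$, there is a possibly empty subcode $\mathcal S$ that satisfies (8) and

$$T(\mathcal C)\ge T(\mathcal S)+\tau\,(M-|\mathcal S|). \tag{17}$$

*Proof:* Choose $\mathcal S\subseteq\mathcal C$ to minimize $T(\mathcal S)-\tau|\mathcal S|$. This gives (17). For $m\in\mathcal S$, minimality and (7) give

$$\tau\ge T(\mathcal S)-T(\mathcal S\setminus\{m\})=e^{-NR_0}\,\mathbb E\min\Bigl(A_m,\max_{m'\in\mathcal S\setminus\{m\}}A_{m'}\Bigr)^2 .$$

The last expression is at least the probability in (8). ∎

Let $P_{\rm ub}^*(N,M)$ be the minimum of the union bound (2) over all codes.

*Corollary 3.1:* For every $R<R_c$ there is $c>0$ such that, for large $N$ and $2\le M\le e^{NR}$,

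$$(1-e^{-cN})\,P_{\rm ub}^*\bigl(N,\lceil(1-e^{-cN})M\rceil\bigr)\le P_e^*(N,M)\le P_{\rm ub}^*(N,M).$$

*Proof:* Let $\varepsilon=(R_c-R)/2$, let $c_0$ be the constant of Theorem 3.1, and put $\eta=\min(\varepsilon,c_0/2)$. Apply Lemma 3.3 to an optimal code with $\tau=e^{\eta N}P_e^*$. By (3) and Lemma 3.1, $\tau\le e^{-N(E_c+\varepsilon)}$.

By (17), $|\mathcal S|\ge(1-e^{-\eta N})M$ and $T(\mathcal S)\le MP_e^*$. Theorem 3.1 then gives $P_{\rm ub}(\mathcal S)\le(1+O(e^{-\eta N}))P_e^*$. Finally, $P_{\rm ub}^*$ is non-decreasing in $M$, as is seen by passing to a random subcode. ∎

## IV. An Asymptotically Exact Lower Bound

### A. The Linear Programming Rate

Put $\delta=Z/(1+Z)$. This is the relative distance that dominates the sum in (3).

*Definition 4.1:* The rate $R_{\rm LP}$ is the infimum of all $r$ with the following property. For some $0<\delta_0<\delta$ and all large $N$, there is a nonzero function $k\ge0$ of the Hamming weight on $\mathbb F_2^N$ such that $k$ and $(\delta_0N-|x|)k$ are positive definite, and $k(0)\le e^{Nr}\bar k$.

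The functions used by McEliece, Rodemich, Rumsey and Welch [15] have this form. With $h$ the binary entropy, let

$$R_{\rm MRRW}=\inf\Bigl\{\ln2-h(a)+h(\beta):\ 0<\beta<a\le\tfrac12,\ \ 2\,\frac{a(1-a)-\beta(1-\beta)}{1+2\sqrt{\beta(1-\beta)}}<\delta\Bigr\}. \tag{18}$$

*Lemma 4.1:* For every MBIOS channel with $0<Z<1$, we have $R_{\rm LP}\le R_{\rm MRRW}<R_c$.

*Proof:* See Appendix B. ∎

### B. A Positive Definite Minorant

We need a positive definite function below $Z^{|x|}$ that has almost the same mean but is much smaller at the origin. The function $k$ has no prescribed shape. We give it an almost exactly exponential shape by averaging over shifts of the weight.

*Proposition 4.1:* Let $R_{\rm LP}<r<R_0$. For large $N$ there is a positive definite function $f$ on $\mathbb F_2^N$ with

$$f(x)\le Z^{|x|},\qquad \bar f\ge(1-e^{-cN})\,e^{-NR_0},\qquad f(0)\le e^{N(r-R_0)}.$$

*Proof:* Take $k$ and $\delta_0$ from Definition 4.1, with $\bar k=1$ and $k(0)\le e^{Nr_0}$ for some $r_0<r$. Fix $\delta_1\in(\delta_0,\delta)$. The binary divergences $D_0=D(\delta_0\|\delta)$ and $D_1=D(\delta_1\|\delta)$ satisfy $D_0>D_1>0$. Choose $\epsilon>0$ with

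$$\epsilon<D_0-D_1,\qquad \epsilon\ln(1/Z)<r-r_0,\qquad \epsilon<1-\delta_1/\delta,$$

and put $l=\lceil\epsilon N\rceil$.

*Normalization.* Let $p(j)=\binom Nj\delta^j(1-\delta)^{N-j}$ and $\tilde k(j)=e^{-NR_0}Z^{-j}k(j)$. Then $\tilde k(j)p(j)=2^{-N}\binom Njk(j)$ is a probability distribution. Its mean is at most $\delta_0N$, because the positive definite function $(\delta_0N-|x|)k$ has non-negative mean. By Markov's inequality, some $j<\delta_0N+1$ has $\tilde k(j)p(j)\ge(N+1)^{-2}$. For this $j$ we have $\tilde k(j)\ge e^{N(D_0-o(1))}$.

For $\sigma\in[0,\epsilon]$, define

$$\xi(j)=(\delta_1N-j)\,\tilde k(j)\,e^{-\sigma j},\qquad \Sigma=\sum_j\xi^+(j),$$

where $\xi^+$ and $\xi^-$ denote positive and negative parts. The function $Z^{|x|}\xi(|x|)$ is positive definite. Using the index just found, and the inequality $k(j)\le k(0)$, we get

$$\Sigma\ge e^{N(D_0-\epsilon)}\ge1,\qquad \sum_{j\le l}\xi^+(j)\le e^{N(r-R_0)}. \tag{19}$$

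*Choice of $\sigma$.* The function $\ln\Sigma$ is convex in $\sigma$, and its derivative lies in $[-N,0]$. Put $\eta=\delta\epsilon/10$, and divide $[0,\epsilon]$ into $\lceil1/\eta\rceil$ equal intervals. On one of them the derivative varies by at most $\eta N$. Let $\sigma$ be the midpoint of that interval, and let $j_0$ be the mean of the distribution $\xi^+/\Sigma$. Chernoff's bound, with parameter equal to half the length of the interval, gives

$$\sum_{|j-j_0|>2\eta N}\xi^+(j)\le e^{-cN}\Sigma. \tag{20}$$

We have $j_0\le\delta_1N$, and (19) gives $j_0\ge l$. Hence $n=\lfloor j_0/\delta-l/2\rfloor$ satisfies $n\ge1$ and $n+l\le N$.

*Construction.* Let $V\sim\mathrm{Bin}(n,\delta)$ and $V'\sim\mathrm{Bin}(l+1,\delta)$ be independent. Define

$$\psi(d)=\frac1\Sigma\sum_{t=0}^l\xi(d+t)\Pr\{V'>t\},\qquad f(x)=Z^{|x|}\psi(|x'|),$$

where $x'$ consists of the first $n$ coordinates of $x$. Clearly $\psi\le1$, so $f(x)\le Z^{|x|}$. The bound on $f(0)$ follows from (19).

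*Positive definiteness.* The identity $\Pr\{V'>t\}=(l+1)\binom lt\int_0^\delta u^t(1-u)^{l-t}du$ gives

$$Z^{|x'|}\psi(|x'|)=\frac{l+1}\Sigma\int_0^\delta(1-u)^l\sum_{z\in\mathbb F_2^l}Z^{|x'|+|z|}\,\xi(|x'|+|z|)\Bigl(\frac u{(1-u)Z}\Bigr)^{|z|}du .$$

For $u\le\delta$ we have $u/((1-u)Z)\le1$, so the summand is positive definite in $(x',z)$. Summation over $z$ and integration preserve this property. So does multiplication by $Z^{|x|-|x'|}$, which proves that $f$ is positive definite.

*The mean.* We have $\bar f=e^{-NR_0}E\psi(V)$, and

$$E\psi(V)=\frac1\Sigma\sum_j\xi(j)\Pr\{V\le j<V+V'\}.$$

If $|j-j_0|\le2\eta N$, then $0.3\,\delta l\le j-\delta n\le0.7\,\delta l+1$. By Hoeffding's inequality, the probability in the sum is then at least $1-e^{-cN}$. With (20), the positive terms contribute at least $1-2e^{-cN}$.

The negative terms have $j>\delta_1N$. For these, unimodality of $p$ gives

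$$\Pr\{V+V'>j\}\le\sum_{j'\ge j}p(j')\le\frac{(N+1)\,p(j)}{p(\lfloor\delta_1N\rfloor)} .$$

Since $\xi^-\le N\tilde k$ and $\sum_j\tilde k(j)p(j)=1$, their total is at most $e^{N(D_1+o(1))}/\Sigma$ in absolute value. This is exponentially small by (19). ∎

### C. Derivation of the Bound

Let $R_{\rm LP}<R_1\le R_2<R_c$ and $e^{NR_1}\le M\le e^{NR_2}$. Let $\bar e$ be the mean of $Z^{|x|}g_{|x|}$. By Lemma 3.1,

$$P_{\rm RU}(N,M)=\tfrac12(M-1)\bar e,\qquad e^{-NR_0-C\sqrt N}\le\bar e\le e^{-NR_0}.$$

Take $f$ from Proposition 4.1 with $R_{\rm LP}<r<R_1$. The function $f(x)g_{|x|}$ is positive definite and is at most $2P_2(|x|)$. Since $0\le g\le1$, its mean is at least

$$\bar e-\bigl(e^{-NR_0}-\bar f\bigr)\ge(1-e^{-cN})\bar e .$$

Its value at the origin is at most $e^{-cN}M\bar e$. By (5), every code $\mathcal S$ with at most $M$ words therefore satisfies

$$U(\mathcal S)\ge\tfrac12|\mathcal S|^2\bar e-e^{-cN}M^2\bar e. \tag{21}$$

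Now let $\mathcal C$ be any code with $M$ words, and apply Lemma 3.3 with $\tau=M\bar e$. Since $\tau\le e^{-N(E_c+R_c-R_2)}$, Theorem 3.1 applies to the subcode $\mathcal S$ and gives $T(\mathcal S)\ge U(\mathcal S)-e^{-cN}M^2\bar e$. This inequality is trivial when $|\mathcal S|\le1$. Combining it with (17) and (21),

$$\begin{aligned}T(\mathcal C)&\ge\Bigl[\tfrac12|\mathcal S|^2+M(M-|\mathcal S|)\Bigr]\bar e-2e^{-cN}M^2\bar e\\&=\tfrac12\Bigl[M^2+(M-|\mathcal S|)^2\Bigr]\bar e-2e^{-cN}M^2\bar e .\end{aligned}$$

Dividing by $M$ and recalling (3) proves the main result.

*Theorem 4.1 (Exact Asymptotics of the Minimal Error Probability):* Consider an MBIOS channel with $0<Z<1$, and let $R_{\rm LP}<R_1\le R_2<R_c$. There are $c>0$ and $N_0$ such that, for all $N\ge N_0$ and $e^{NR_1}\le M\le e^{NR_2}$,

$$(1-e^{-cN})\,P_{\rm RU}(N,M)\le P_e^*(N,M)\le P_{\rm RU}(N,M).$$

In particular, this holds throughout the non-empty interval $(R_{\rm MRRW},R_c)$.

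*Remark 4.1:* The upper endpoint cannot be raised. Above $R_c$, Gallager's exponent [11] is strictly larger than $R_0-R$, so good codes are exponentially better than $P_{\rm RU}$. Since (21) remains valid at those rates, the threshold $E_c$ in Theorem 3.1 cannot be lowered either.

*Remark 4.2:* The MRRW bounds have recently been improved; see [1], [4]. Any improvement certified by a function as in Definition 4.1 enlarges the explicit interval in Theorem 4.1, with no change in the proof. We do not evaluate these improvements here.

## V. Results for Specific Channels

### A. Examples

For the binary erasure channel (BEC) with erasure probability $p$, Theorem 4.1 reads

$$P_e^*(N,M)=\bigl(1-O(e^{-cN})\bigr)\,\frac M2\Bigl(\frac{1+p}2\Bigr)^N .$$

For BPSK signaling over the AWGN channel with symbol signal-to-noise ratio $\gamma$, it reads

$$P_e^*(N,M)=\bigl(1-O(e^{-cN})\bigr)\,M\,2^{-N}\sum_{d=0}^N\binom NdQ\bigl(\sqrt{2d\gamma}\bigr),$$

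where $Q$ is the Gaussian tail function.

The table lists intervals contained in $(R_{\rm MRRW},R_c)$. The last row uses the bound $R_c\ge\Theta(\sqrt v)$ from Appendix B.

| Channel | Rates (bits per channel use) |
|---|---|
| BSC, crossover probability $0.1$ | $(0.118,\ 0.188)$ |
| BSC, crossover probability $0.01$ | $(0.538,\ 0.559)$ |
| BEC, erasure probability $0.5$ | $(0.188,\ 0.333)$ |
| BPSK over AWGN, $\gamma=\ln2$ | $(0.188,\ 0.255)$ |

For the first channel at rate $0.12$, the ISP bound has exponent about $0.220$ bits, while the exact expression has exponent about $0.202$ bits.

### B. Limits of the Result

Unlike the ISP bound, Theorem 4.1 is restricted to binary inputs and to lists of size one. It does not extend to all symmetric channels.

To see this, take a linear code over $\mathbb F_3$ on the ternary erasure channel. The number $n$ of codewords compatible with an output is a power of $3$, so $\binom n2\ge\frac32(n-1)$. Hence $P_e\le\frac23P_{\rm ub}$ for every such code. Averaging over random generator matrices shows that some code has at most two thirds of the union bound of the fully random ensemble.

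We have not determined $P_e^*$ for $R\le R_{\rm LP}$. At those rates, Corollary 3.1 reduces the problem to minimizing the pair sum (2), which remains open. The single rate $R=R_c$ is not covered, and the constants $c$ and $N_0$ have not been evaluated.

## VI. Summary

For every nontrivial MBIOS channel, the minimal error probability at rates between $R_{\rm LP}$ and $R_c$ equals the union bound of the fully random ensemble, up to an exponentially small relative error. On this interval, the new lower bound improves the ISP bound by an exponential factor and is optimal in its exponent, its polynomial factor and its constant. At all lower rates, minimizing the error probability is equivalent to minimizing the union bound, in the sense of Corollary 3.1.

## Appendices

### Appendix A: Proof of Lemma 3.2

Let $\mathcal D(b)=E_{\pi_b}\ell_b$. By (6), $\mathcal D(0)=E_c$. This is a divergence between distinct distributions, so $E_c>0$.

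In $e^{\ell_b}\pi_b$ and $e^{-\ell_b}\pi_b$, the vanishing denominators cancel. Hence $E_{\pi_b}e^{|\ell_b|}\le C$ uniformly in $b$, and Taylor's formula gives

$$\ln E_{\pi_b}e^{\lambda\ell_b}\le\lambda\mathcal D(b)+C\lambda^2\qquad(0\le\lambda\le\tfrac12).$$

It remains to prove that $\mathcal D(b)\le E_c$.

Write $(1+y)\ln(1+y)=\Theta(y)+\Omega(y)$, where

$$\Theta(y)=\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)},\qquad\Omega(y)=y-\sum_{j\ge1}\frac{y^{2j+1}}{2j(2j+1)},\qquad\Theta(1)=\Omega(1)=\ln2 .$$

Expanding $\ell_b$ and using the symmetry of $q$ gives

$$(1+b^2v)\bigl(\mathcal D(b)-E_c\bigr)=\int H\,dq-\Theta(bv)-b\,\Omega(bv),$$

where

$$H(y)=\Theta(by)+\bigl[by\,\Omega(by)-b^2y\,\Omega(y)\bigr]+b^2v\,\Theta(y).$$

The bracket equals $\sum_{j\ge1}(b^2-b^{2j+2})y^{2j+2}/(2j(2j+1))$. Thus $H$ is a power series in $y^2$ with non-negative coefficients and no constant term, and $\int H\,dq\le vH(1)$.

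Put $\chi(t)=(\Theta(bt)+b\,\Omega(bt))/t$. We obtain

$$(1+b^2v)\bigl(\mathcal D(b)-E_c\bigr)\le v\bigl[\chi(1)-\chi(v)-b^2(1-v)\ln2\bigr].$$

For $0<t<1$,

$$\chi'(t)=\frac{b^2}2-\frac{b^4t}3+\frac{b^4t^2}4-\frac{b^6t^3}5+\cdots\le\frac{b^2}2,$$

since the series alternates with decreasing terms. As $\frac12<\ln2$, it follows that $\mathcal D(b)\le E_c$. ∎

### Appendix B: Proof of Lemma 4.1

The first inequality restates the construction of [15]. Take $a,\beta$ admissible in (18), and put $w=\lfloor aN\rfloor$ and $j=\lfloor\beta N\rfloor$. Let $p_0,p_1,\dots$ be the Hahn polynomials, orthonormal for half the distance between two uniform words of weight $w$, with $p_l(0)>0$. We use two known facts:

- Each $p_l$ is a positive semidefinite kernel on the words of weight $w$, and $p_l(0)^2=\binom Nl-\binom N{l-1}$ [10].
- The least zero $\zeta$ of $p_j$ satisfies
$$\limsup_{N\to\infty}\frac{2\zeta}N\le2\,\frac{a(1-a)-\beta(1-\beta)}{1+2\sqrt{\beta(1-\beta)}}$$
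[15, Appendix B].

Hence $2\zeta\le\delta_0N$ for some $\delta_0<\delta$ and all large $N$.

Let $\phi(i)=\sum_{l<j}p_l(\zeta)p_l(i)$. Its coefficients are positive by interlacing of zeros. By the Christoffel–Darboux formula, $(\zeta-i)\phi(i)$ is a positive multiple of $p_j(i)$. So $\phi^2$ and $(\zeta-i)\phi^2$ are positive semidefinite kernels. The Cauchy–Schwarz inequality gives $\phi(0)^2\le\binom Nj\,\overline{\phi^2}$, where the bar is the mean over pairs of words of weight $w$.

Extend $\phi^2$ by zero to $\mathbb F_2^N$ and sum over all translations. This gives

$$k(x)=\phi(|x|/2)^2\cdot\#\{u:\ |u|=|x+u|=w\}.$$

Both $k$ and $(\delta_0N-|x|)k$ are positive definite, and $k(0)/\bar k\le2^N\binom Nj/\binom Nw$. This proves $R_{\rm LP}\le R_{\rm MRRW}$.

For the second inequality, put $a_0=(1-\sqrt v)/2$, so that $2a_0(1-a_0)=\delta$. For a sufficiently small $c>0$ and all small $\beta$, the choice $a=a_0+c\sqrt\beta$ is admissible in (18). It raises $h(a)$ by an amount of order $\sqrt\beta$, whereas $h(\beta)=O(\beta\ln(1/\beta))$. Therefore

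$$R_{\rm MRRW}<\ln2-h(a_0)=\Theta(\sqrt v)\le\int\Theta\,dq=R_c .$$

The last inequality is Jensen's, since $\Theta(y)$ is convex in $y^2$. ∎

## References

[1] O. Alrabiah and V. Guruswami, "Binary code rate bounds via classical–quantum channels," arXiv:2608.09347, 2026.

[2] Y. Altuğ and A. B. Wagner, "On exact asymptotics of the error probability in channel coding: symmetric channels," arXiv:1908.11419, 2019.

[3] A. Barg, "On the asymptotic accuracy of the union bound," arXiv:cs/0412111, 2004.

[4] A. Barg, "Comments on the recent improvements of the MRRW bounds," arXiv:2609.01860, 2026.

[5] A. Barg and A. McGregor, "Distance distribution of binary codes and the error probability of decoding," *IEEE Trans. on Information Theory*, vol. 51, no. 12, 2005.

[6] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.

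[7] M. V. Burnashev, "Code spectrum and reliability function: binary symmetric channel," arXiv:cs/0612032, 2006.

[8] M. V. Burnashev, "On the BSC reliability function: expanding the region where it is known exactly," *Problems of Information Transmission*, vol. 51, no. 4, pp. 307–325, 2015.

[9] H. Cohn and A. Kumar, "Universally optimal distribution of points on spheres," *Journal of the American Mathematical Society*, vol. 20, pp. 99–148, 2007.

[10] P. Delsarte, "An algebraic approach to the association schemes of coding theory," *Philips Research Reports Supplements*, no. 10, 1973.

[11] R. G. Gallager, "A simple derivation of the coding theorem and some applications," *IEEE Trans. on Information Theory*, vol. 11, pp. 3–18, 1965.

[12] R. G. Gallager, "The random coding bound is tight for the average code," *IEEE Trans. on Information Theory*, vol. 19, no. 2, pp. 244–246, 1973.

[13] J. Honda, "Comprehensive analysis on exact asymptotics of random coding error probability," arXiv:1707.04401, 2017.

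[14] S. Litsyn, "New upper bounds on error exponents," *IEEE Trans. on Information Theory*, vol. 45, no. 2, pp. 385–398, 1999.

[15] R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, "New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities," *IEEE Trans. on Information Theory*, vol. 23, no. 2, pp. 157–166, 1977.

[16] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels," *Information and Control*, vol. 10, pp. 65–103 and 522–552, 1967.

[17] A. Valembois and M. Fossorier, "Sphere-packing bounds revisited for moderate block lengths," *IEEE Trans. on Information Theory*, vol. 50, no. 12, pp. 2998–3014, 2004.

[18] G. Wiechman and I. Sason, "An improved sphere-packing bound for finite-length codes on symmetric memoryless channels," arXiv:cs/0608042, 2006.

[19] V. A. Yudin, "The minimum of potential energy of a system of point charges," *Discrete Mathematics and Applications*, vol. 3, pp. 75–81, 1993.
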